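\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{Thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\L{\Lambda}
\def\F{{\mathcal F}}
\def\m{{\mathfrak m}}
\def\Kh{\operatorname{Kh}}

\begin{document}

\title[Betti numbers and the Khovanov module]
{On recovering the Khovanov module\\ from Betti numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marked points on a link make its rational Khovanov homology a module over
$\Q[x_1,\dots,x_n]/(x_i^2)$. We prove that this module is determined by the
bigraded Betti numbers of the links obtained by attaching auxiliary links along
long twisted bands. Consequently, a tangle replacement which never changes the
rational Khovanov homology groups never changes the module structure either.
The proof isolates the cone of an arbitrary matrix as a limit of linear
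combinations of link complexes. It uses the torus link $T(4,4)$, an averaging
argument, and the lifting of idempotents in a Grothendieck ring.
\end{abstract}

\maketitle

\section*{Introduction}

Khovanov homology \cite{Kh1} is built from the Frobenius algebra $\Q[X]/(X^2)$,
and this algebra survives in the answer. If $n$ points are marked on a diagram
$D$, then $\Kh(D)$ is a module over
$$\L=\Q[x_1,\dots,x_n]/(x_1^2,\dots,x_n^2),$$
see \cite{Kh2,HN}. With coefficients modulo two, this module detects
unlinks \cite{HN} and split links \cite{LS}.

Beliakova and Wagner \cite{BW} asked which algebraic structures produce link
homology theories. They showed that a whole family of sign changes in Khovanov's
structure has no effect on the homology. Here we study the converse question:
how much of the algebra is forced by the homology groups? The modules over $\L$
come in continuous families, and for $n\ge 3$ their classification is wild.
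Nevertheless, the Betti numbers of the theory suffice to tell them apart.

Place an auxiliary link next to $D$ and join some pairs of marked points by
twisted bands. As the number of twists grows, the suitably normalized Poincar\'e
polynomials converge. We call the limits the \emph{stable band series} of $D$;
they are defined in Section \ref{bands}.

\begin{Thm}\label{main}
If two marked diagrams $D$ and $D'$ have the same stable band series, then
$\Kh(D;\Q)$ and $\Kh(D';\Q)$ are isomorphic as bigraded $\L$--modules.
\end{Thm}

The proof applies to any two finite complexes of graded $\L$--modules, whether
or not they come from links. It has the following consequence for local moves.

\begin{Thm}\label{local}
Let $T$ and $T'$ be tangle diagrams in a disc with the same endpoints, and fix
grading shifts for their brackets. Suppose that $\Kh(T\cup U;\Q)$ and
$\Kh(T'\cup U;\Q)$ have the same bigraded dimension for every tangle diagram $U$
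outside the disc. Then they are isomorphic as modules, for every $U$ and every
choice of marked points on $U$.
\end{Thm}

That an infinite twist resolves the diagonal bimodule is due to Przytycki
\cite{Pr} and Rozansky \cite{Ro}. Manolescu and Neithalath \cite{MN} found a
linear relation among the basepoint classes of $T(2n,-2n)$. Kegel \cite{Ke}
combined it with Ren's computations \cite{Re} to realize every finitely generated
abelian group as a summand of Khovanov homology. We use the same relation for
$n=2$. A statement about summands is not enough for Theorem \ref{main}, because
the complementary summand also contributes to the Betti numbers. The main new step
is to remove this contribution exactly (Lemma \ref{idem}).

Our results fall short of the best known question of this kind. Conway mutation
changes the bracket of a tangle only by signs \cite{KWZ1}. Wehrli \cite{We} asked
whether it can change the Khovanov homology of a knot. Kotelskiy, Watson and
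Zibrowius \cite{KWZ2} proved that it preserves the reduced homology over every
field. We do not settle the unreduced rational case. Also, we recover only the
homology module. We do not know whether the stable band series determine the
complex of $\L$--modules up to quasi--isomorphism.

Section 1 computes the stable band series, and Section 2 contains the idempotent
lemma. Section 3 extracts a three--term linear relation from $T(4,4)$, and
Section 4 passes from it to arbitrary polynomial relations. The theorems are
proved in Section 5.

\section{Twisted bands}

\subsection{Conventions}
We work over $\Q$. For a finite set $I$ put $\L_I=\Q[x_i:i\in I]/(x_i^2)$.
Complexes are bigraded by $(h,d)$, where $h$ is the homological degree and the
\emph{degree} $d$ is $-\frac12$ times the quantum degree. The differential has
bidegree $(1,0)$ and $x_i$ has bidegree $(0,1)$. We call $h+d$ the \emph{level},
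and write
$$P(G)=\sum_{h,d}\dim H^{h,d}(G)\,s^hq^d .$$
A complex is \emph{finite} if it is finite--dimensional. The Khovanov complex
$C(D)$ of a diagram with marked points indexed by $I$ is a finite complex of
$\L_I$--modules.

A \emph{free complex} is a complex of free graded $\L_I$--modules, bounded above
in $h$, with finitely many generators of degree $\le c$ for each $c$. It is
homotopy equivalent to a minimal one, whose generators give a basis of
$H(E\otimes_{\L_I}\Q)$. Besides tensor products we use two operations on free
complexes:
\begin{itemize}
\item a \emph{substitution} is a base change along a map $x_i\mapsto\pm x_{j(i)}$;
\item to \emph{forget} the variable $x_i$ is to restrict to $\L_{I\setminus i}$.
\end{itemize}

For a homogeneous map $A$ of finite free modules, $K(A)$ denotes the two--term
complex with differential $A$, placed in $h=-1,0$. In particular, for $f\in\L_I$
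of degree $d$, the complex $K(f)$ has generators $1$ and $\xi$ of bidegrees
$(0,0)$ and $(-1,d)$, and $\partial\xi=f$.

\subsection{Band complexes}\label{bands}
Let $W^\pm(x,x')$ be the free complex with generators $w_j$ of bidegree
$(-j,j)$, $j\ge0$, and
$$\partial w_j=\bigl(x\mp(-1)^{j-1}x'\bigr)\,w_{j-1}.$$
It is a resolution of $\Q[x,x']/(x^2,x\mp x')$.

\begin{dfn}
A \emph{band datum} over $I$ consists of a diagram $J$, with marked points indexed
by a set $I'$, and a finite list of triples $(i,j,\pm)$ with $i,j\in I\sqcup I'$.
Its \emph{band complex} is
$$B=\bigl(\L_I\otimes_\Q C(J)\bigr)\otimes\bigotimes_{(i,j,\pm)}W^\pm(x_i,x_j),$$
where the unlabelled tensor products are taken over $\L_{I\sqcup I'}$. We regard
$B$ as a free complex over $\L_I$. The corresponding \emph{stable band series}
of a diagram $D$ marked by $I$ is $P(B\otimes_{\L_I}C(D))$.
\end{dfn}

Tensor products and substitutions of band complexes are band complexes.
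Suppose $I'$ is a copy of $I$ and each point is joined to its copy with sign $+$.
Then $B$ is a free resolution of $C(J)$.

For each triple, choose a band in the diagram $D\sqcup J$ with feet next to the
points $i$ and $j$. Let it pass over the diagram and over the earlier bands. Let
$D_N$ be the result of surgery on these bands, each given $2N$ or $2N+1$ half
twists.

\begin{lem}\label{limit}
For a suitable choice of the handedness and the parities of the twists and of
grading shifts, $P(C(D_N))$ converges coefficientwise to
$P(B\otimes_{\L_I}C(D))$. These choices depend only on the signs in the datum and
on a neighbourhood of the bands.
\end{lem}

\begin{proof}
We use Bar-Natan's dotted cobordisms \cite{BN}. Let $e$ be the cap--cup tangle,
with dots $y,y'$ on its two arcs. For one handedness, the bracket of $m$ half
twists is homotopy equivalent, up to a shift, to the standard complex
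$$\mathrm{id}\longrightarrow e\xrightarrow{\,y-y'\,}e\xrightarrow{\,y+y'\,}
\cdots\longrightarrow e$$
with $m$ copies of $e$. Put the last copy in bidegree $(0,0)$. The term
$\mathrm{id}$ contributes a fixed complex whose degree is shifted by about $m$,
so it disappears in the limit. The sign in the last differential is determined by
the parity of $m$.

Let $X$ be the tangle in a neighbourhood of the uppermost band, with its twists
replaced by $e$. Second Reidemeister moves retract the two halves of the band and
turn $X$ into a crossingless tangle $X_0$. By homological perturbation, the
complex made of copies of $X$ is equivalent to a twisted complex made of copies
of $X_0$. Since $X_0$ has no endomorphisms of nonzero homological degree, only
adjacent copies are connected by the differential. Up to homotopy, a dot changes
sign when it passes a crossing. Hence $y$ and $y'$ become $\pm x_i$ and
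$\pm x_j$, and one of the two parities of $m$ gives the prescribed factor
$W^\pm(x_i,x_j)$. Now treat the remaining bands in turn.
\end{proof}

\section{Blind classes}

In Sections 2--4 we fix two finite complexes $G,G'$ of $\L_I$--modules such that
\begin{equation}\label{hyp}
P(B\otimes_{\L_I}G)=P(B\otimes_{\L_I}G')\qquad\text{for every band complex }B.
\end{equation}
For $I_1\supset I$ put $G_{I_1}=G\otimes_\Q\L_{I_1\setminus I}$, and similarly for
$G'$.

\subsection{Formal properties}
\begin{dfn}
A class $\F$ of free complexes, over varying sets of variables, is \emph{blind} if
$$\delta(E):=P(E\otimes_{\L_{I_1}}G_{I_1})-P(E\otimes_{\L_{I_1}}G'_{I_1})$$
vanishes for every $I_1\supset I$ and every tensor product $E$ of members of
$\F$ substituted into $\L_{I_1}$. The empty product is included.
\end{dfn}

A variable in $I_1\setminus I$ can be represented by a marked unknot added to $J$.
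Thus \eqref{hyp} says that the class of band complexes is blind.

Consider the Grothendieck ring of free complexes up to homotopy, with respect to
direct sums. The shifts make it an algebra over $\Z[s^{\pm1},q^{\pm1/2}]$.
A \emph{virtual $\F$--complex} is a linear combination, over this ring, of
complexes obtained from members of $\F$ by tensor products, substitutions and
forgetting variables.

\begin{lem}\label{formal}
Let $\F$ be blind. If $p\,C$ is a virtual $\F$--complex for a nonzero Laurent
polynomial $p$, then $\F\cup\{C\}$ is blind.
\end{lem}

\begin{proof}
In computing $\delta$, forgetting a variable of one factor is the same as
replacing it by a new variable of $I_1\setminus I$. So if $E$ is a product with
$r$ factors coming from $C$, expanding them gives $p^r\delta(E)=0$. The series
$\delta(E)$ lies in $\Q[s^{\pm1}]((q^{1/2}))$, which is a domain.
\end{proof}

For example, the complex of a trefoil with one marked point is, up to homotopy
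and shifts, the sum of a free module of rank one and $K(x)$ \cite{Kh2}. Hence
$K(x)$ can be added to the band complexes.

\subsection{Lifting idempotents}
For $\alpha\in\Q$ put $\nu(h,d)=d+\alpha h$. A free complex is
\emph{$\nu$--finite} if it has finitely many generators with $\nu\le c$ for each
$c$. Band complexes are $\nu$--finite for $\alpha<1$, and finite ones for all
$\alpha$.

\begin{lem}\label{idem}
Let $\F$ be a blind class of $\nu$--finite complexes, and let $f$ be homogeneous
of degree $d\ne\alpha$. Suppose that
$$K(f)+E_+-E_-$$
is a virtual $\F$--complex, where $E_\pm$ are $\nu$--finite and all their
generators have $\nu>0$. Then $\F\cup\{K(f)\}$ is blind.
\end{lem}

\begin{proof}
All Poincar\'e series below lie in the ring of series having finitely many terms
with $\nu\le c$ for each $c$. Put $z=s^{-1}q^d$. Since $\nu(z)\ne0$, the element
$1+z$ is invertible in this ring, and its inverse has valuation
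$-\min(0,\nu(z))\ge0$.

A change of basis gives $K(f)\otimes K(f)\cong(1+z)K(f)$. Therefore
$e=K(f)/(1+z)$ is an idempotent. Put $j=(E_+-E_-)/(1+z)$. The generators occurring
in $e$ have $\nu\ge0$, and those occurring in $j$ have $\nu\ge\varepsilon$ for
some $\varepsilon>0$.

Choose $\Phi_N\in\Z[u]$ with $\Phi_N\equiv0 \bmod u^N$ and
$\Phi_N\equiv1\bmod(u-1)^N$. Then
$$\Phi_N(e+j)=e\,\Phi_N(1+j)+(1-e)\,\Phi_N(j)=e+j^Nr_N(e,j)$$
for a polynomial $r_N$.

Let $E$ be a product of substitutions of $e$ and of members of $\F$. Let $E_N$ be
obtained by replacing each $e$ with $\Phi_N(e+j)$. Since $(1+z)(e+j)$ is a virtual
$\F$--complex, $\delta(E_N)=0$. By the displayed formula,
$\delta(E)-\delta(E_N)$ has valuation at least $N\varepsilon-c$, with $c$
independent of $N$. Hence $\delta(E)=0$.
\end{proof}

\section{The torus link $T(4,4)$}

\subsection{Its reduced complex}
Let $L$ be the negative torus link $T(4,-4)$, with one marked point on each
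component. We use its known rational Khovanov homology. This is a machine
computation with twelve crossings; see \cite{Sch} and the formula of Shumakovitch
and Turner recorded in \cite{Re}. After an overall shift it reads
\begin{equation}\label{table}
\begin{split}
P(C(L))={}&(1+3q+2q^2)+s^2(q^{-2}+4q^{-1}+3)+s^3(q^{-1}+1)\\
&+s^4(q^{-3}+q^{-2})+s^5q^{-2}+s^6q^{-4}+s^8(q^{-6}+q^{-5}).
\end{split}
\end{equation}
All terms with $h\ge3$ have level at least $1$.

Let $C_t$ be the complex of $L$ for the Frobenius system $X^2=t$ \cite{Kh3}, and
let $H_t$ be its homology. The complex is free over $\Q[t]$ and
$C_t/tC_t=C(L)$. It is a complex of modules over $\widetilde\L_4$, where
$$\widetilde\L_n=\Q[t,x_1,\dots,x_n]/(x_i^2-t).$$
Let $\overline C$ be the cone of $x_4$ on $C_t$, regarded as a complex of
$\widetilde\L_3$--modules. Write $\m=(x_1,x_2,x_3)$ and $\ell=x_1+x_2+x_3$.

\begin{lem}\label{split}
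After changing the signs of some $x_i$, there is a decomposition
$$\overline C\cong M\oplus Q\oplus Y$$
in the derived category of graded $\widetilde\L_3$--modules, where
\begin{itemize}
\item $M=\widetilde\L_3/(\ell,\m^2)$ is generated in bidegree $(0,0)$;
\item $Q=\widetilde\L_3/\m^2$ is generated in bidegree $(2,-2)$;
\item the homology of $Y$ has $3\le h\le8$ and level at least $1$.
\end{itemize}
\end{lem}

\begin{proof}
After adjoining $t^{\pm1/2}$, the homology $H_t$ has a basis indexed by the
orientations $\epsilon\in\{\pm1\}^4$ of $L$ \cite{Lee}, where $(1,1,1,1)$ is the
braid orientation. We choose the signs so that $x_i$ acts on the generator
$\epsilon$ by $\epsilon_i\sqrt t$. This generator has
$h=\frac12(\sum\epsilon_i)^2$. So $H^0_t$ and $H^2_t$ have ranks $6$ and $8$,
and $H_t^1$, $H_t^3$ are torsion. Compare \eqref{table} with the exact sequences
$$0\to H_t^h/tH_t^h\to\Kh^h(L)\to\ker(t\,|\,H_t^{h+1})\to0 .$$
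It follows that $H_t^1=H_t^3=0$, and that $H^0_t$ and $H^2_t$ are free over
$\Q[t]$ with Hilbert series
$$\frac{1+2q}{1-q}\qquad\text{and}\qquad q^{-2}\,\frac{1+3q}{1-q}.$$
It also follows that $H^h_t$ has level at least $1$ for $h\ge3$.

The lowest degree part of $H_t^0$ is a line. Consider the nonempty set of
orientations at which a generator $g$ of this line has a nonzero coordinate. It is
stable under $\epsilon\mapsto-\epsilon$, since $g$ is defined over $\Q[t]$. It is
also stable under permutations of the components. Indeed, these are realized by
isotopies, and isotopies permute Lee's generators up to nonzero scalars \cite{Ra}.
So this set contains all six orientations with $\sum\epsilon_i=0$.

Thus $\widetilde\L_4\,g$ is the homogeneous coordinate ring of three independent
points in the hyperplane $\sum x_i=0$. It has the Hilbert series of $H_t^0$, and
so equals $H^0_t$. In the same way $H_t^2$ is the coordinate ring of four
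independent points in $\mathbb P^3$. The element $x_4$ acts injectively on both.
Hence $H^0(\overline C)=M$ and $H^2(\overline C)=Q$, and all other homology of
$\overline C$ lies in $Y=\tau_{\ge3}\overline C$, which has the stated bidegrees.

It remains to see that the connecting maps $Q\to M[1]$ and
$Y\to(M\oplus Q)[1]$ vanish. The modules $M$ and $Q$ lie in levels $0$ and $1$.
So a map from a minimal free resolution to $M[1]$ or $Q[1]$ can be nonzero only on
generators of level $\le0$, with $h=-1$ or $h=1$ respectively. The resolution of
$Y$ has no generators of level $\le0$. The module $Q$ has no linear relations, so
the only such generator in its resolution has $h=2$.
\end{proof}

The element $\ell$ is not a zero divisor in $\widetilde\L_3$. Hence the minimal
resolution of $M$ has exactly two generators of level $0$, namely $1$ and $\xi$
with $\partial\xi=\ell$. All others have level at least $1$. The same holds for the
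resolution over the polynomial ring $\Q[x_1,x_2,x_3]$.

\subsection{A finite complex with a three--term relation}
Let $\widetilde R$ be the minimal free resolution of $\overline C$ over
$\widetilde\L_3$, and put $R=\widetilde R/t\widetilde R$. Up to homotopy, $R$ is
obtained from the band complex resolving $C(L)$ by tensoring with $K(x_4)$ and
forgetting $x_4$. So the class consisting of the band complexes, $K(x)$ and $R$ is
blind.

\begin{lem}\label{soft}
This class remains blind after adding $K(2x+y)$.
\end{lem}

\begin{proof}
Apply to $\widetilde R$ the two base changes
$(x_1,x_2,x_3)\mapsto(x,\pm x,y)$ into $\widetilde\L_2$. The summands coming from
$Q$ are isomorphic, since $Q$ is invariant under $x_2\mapsto-x_2$. The summands
coming from $M$ have top homology
$$\widetilde\L_2/(2x+y,\m^2)=\widetilde\L_2/(2x+y)\qquad\text{and}\qquad
\widetilde\L_2/(y,\m^2)=\widetilde\L_2/(y).$$
The equalities follow from $x^2=y^2$. Both modules have projective dimension one.
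Their two--term resolutions therefore split off, and account for the two
generators of level $0$. Setting $t=0$ gives
$$R(x,x,y)-R(x,-x,y)+K(y)=K(2x+y)+E_+-E_-,$$
where the generators of $E_\pm$ have level at least $1$ and $h\le8$. For
$\alpha=\frac9{10}$ they satisfy $\nu=(h+d)-\frac h{10}\ge\frac15$. The complexes
$E_\pm$ are $\nu$--finite because $R$ is. Now apply Lemma \ref{idem}.
\end{proof}

\begin{lem}\label{vertex}
There is a finite minimal free complex $F=F_M\oplus F_Q\oplus F_Y$ in three
variables $y_1,y_2,y_3$ such that $\{F\}$ is blind and the following hold.
\begin{enumerate}
\item $F_M$ lies in $h\le0$, and $H^0(F_M)=\L_{\{1,2,3\}}/(y_1+y_2+y_3)$.
\item All generators have level at least $1$, except for three of level $0$.
These are $1,\xi\in F_M$, with $\partial\xi=y_1+y_2+y_3$, and a cycle $v\in F_Q$
with $h=2$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\Pi=\Q[x_1,x_2,x_3]$. Let $F$ be the base change of the minimal $\Pi$--free
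resolution of $\overline C$ along $x_i\mapsto-2y_i$, where $y_i^2=0$. It is finite
by the syzygy theorem. Properties (1) and (2) follow from Lemma \ref{split} and the
remark after it.

Tensor $R$ with the three complexes $K(2y_i+x_i)$ and forget the $x_i$. The result
is the Koszul complex computing the derived base change of $R$ along the same map
from $\Pi$. As a complex of $\Pi$--modules, $R$ is quasi--isomorphic to the cone of
$t=x_1^2$ on $\overline C$. Since $x_1^2$ maps to zero, the result is homotopy
equivalent to $(1+s^{-1}q^2)F$. Lemmas \ref{soft} and \ref{formal} finish the proof.
\end{proof}

From now on we use only finite complexes, so any $\alpha$ is allowed in
Lemma \ref{idem}.

\section{Arbitrary relations}

One cannot build a long linear relation simply by introducing its partial sums as
new variables, since each new variable would have square zero. We avoid the
unwanted relations by spreading each variable over a row of a chessboard and
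averaging. Similar averages occur in degree lower bounds in proof complexity, for
example in \cite{Gr}.

\subsection{The chessboard ring}
Let $f\in\L_{I_0}$ be homogeneous of degree $d\ge1$ with integer coefficients.
Write it as a sum of $n$ signed monomials. Adding cancelling pairs, we may assume
$n>2|I_0|$. Let $\L'$ be the algebra on square--zero variables $x_{ji}$, where
$1\le j\le n$ and $1\le i\le d$, and put
$$X_j=x_{j1}\cdots x_{jd},\qquad \hat f=X_1+\dots+X_n .$$
There is a substitution $\pi:\L'\to\L_{I_0}$ with $\pi(\hat f)=f$.

Let $S_0$ be the commutative algebra on square--zero variables $y_{jik}$, where
$1\le j,k\le n$ and $1\le i\le d$, with the relations
\begin{equation}\label{rook}
y_{jik}\,y_{j'i'k'}=0\qquad\text{if exactly one of $j=j'$, $k=k'$ holds.}
\end{equation}
We call $(j,k)$ the cell of $y_{jik}$. The cells of a nonzero monomial lie in
distinct rows and distinct columns. Put
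\begin{equation}\label{sums}
x_{ji}=\sum_ky_{jik},\qquad u_{ik}=\sum_jy_{jik}.
\end{equation}
These elements have square zero, so $S_0$ is a $\L'$--algebra. Finally put
$$c_k=\prod_iu_{ik}=\sum_j\prod_iy_{jik},\qquad S=S_0/(c_1,\dots,c_n).$$
Since $\sum_kc_k=\hat f$ in $S_0$, we have $\hat f=0$ in $S$.

\begin{lem}\label{chess}
Let $E$ be a finite free complex over $\L'$ lying in $h\le0$. Let $1\in E$ be an
element of bidegree $(0,0)$ such that $\hat f\cdot1$ is a boundary. Suppose there
is a graded $\L'$--linear map $H^0(E)\to S$ sending $1$ to $1$. Then $K(f)$ is a
direct summand of $\pi(E)$.
\end{lem}

\begin{proof}
First we construct a $\L'$--linear map $S\to\L'/(\hat f)$ preserving $1$. For a
nonzero monomial $\mu\in S_0$ occupying $r$ cells, put
$$\rho(\mu)=\frac{(n-r)!}{n!}\,\bar\mu,$$
where $\bar\mu$ is obtained by replacing each $y_{jik}$ with $x_{ji}$.

If row $j$ is occupied, in column $k$, then $x_{ji}\mu=y_{jik}\mu$. Otherwise
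$x_{ji}\mu$ is a sum of $n-r$ monomials occupying $r+1$ cells each. In both cases
$\rho(x_{ji}\mu)=x_{ji}\rho(\mu)$.

If column $k$ is occupied, then $c_k\mu=0$. Otherwise $\rho(c_k\mu)$ is a scalar
multiple of the sum of $X_j\bar\mu$ over the unoccupied rows. This sum is
$\hat f\bar\mu$, because $X_j\bar\mu=0$ for an occupied row. So $\rho$ descends to
the required map.

Next we show that $\pi$ kills the annihilator of $\hat f$. Over the subalgebra
generated by the $X_j$, the algebra $\L'$ is a direct sum of cyclic modules. Their
generators are the monomials divisible by no $X_j$. If such a monomial involves
$r$ rows, then $\hat f$ acts on its module as the sum of $n-r$ independent
square--zero variables. In characteristic zero this operator is injective on
polynomials of degree $a$ in these variables whenever $2a<n-r$. An element of this
form has degree at least $r+a$ in $\L'$. Since $n>2|I_0|$, the annihilator of
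$\hat f$ lies in degrees greater than $|I_0|$, where $\L_{I_0}$ vanishes.

Choose a free resolution
$\mathcal R=(\cdots\to\mathcal R_2\to\L'\xrightarrow{\hat f}\L')$ of
$\L'/(\hat f)$. The hypotheses and $\rho$ give chain maps
$K(\hat f)\to E\to\mathcal R$. Their composite preserves $1$, so by degree it is
the identity in $h=0$ and $h=-1$. After applying $\pi$ the differential out of
$\mathcal R_2$ vanishes. Hence $\pi(\mathcal R)$ projects onto $K(f)$, and the
composite $K(f)\to\pi(E)\to K(f)$ is the identity.
\end{proof}

\subsection{Linear relations}
\begin{lem}\label{linear}
The class of all $K(f)$ with $f$ linear is blind.
\end{lem}

\begin{proof}
We add these complexes to $\{F\}$ one at a time. After scaling, $f$ has integer
coefficients. Use the notation above with $d=1$, omitting the index $i$.
Introduce variables $a_{jk}$ and $b_{jk}$ for the partial sums along rows and
columns, and consider the three--term forms
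\begin{align*}
&a_{jk}-a_{j,k-1}-y_{jk}&&(1\le j\le n,\ 2\le k\le n),\\
&b_{j-1,k}+y_{jk}-b_{jk}&&(2\le j\le n-1,\ 1\le k\le n).
\end{align*}
Here $a_{j1}=y_{j1}$, $a_{jn}=x_j$, $b_{1k}=y_{1k}$ and $b_{n-1,k}=-y_{nk}$.
Denote these forms by $\ell_\gamma$, $\gamma\in\Gamma$. Their sum is $\hat f$.

Call the variables other than the $x_j$ internal. Each internal variable occurs in
exactly two forms, with opposite signs, and the resulting graph on $\Gamma$ is
connected. Therefore:
\begin{itemize}
\item[$(*)$] a linear combination of the $\ell_\gamma$ contains no internal
variable only if all its coefficients are equal.
\end{itemize}

For each $\gamma$ substitute the three signed terms of $\ell_\gamma$ into $F$.
Take the tensor product over $\gamma$ and forget the internal variables. Call the
result $E$, and let $E_M$ be its summand built from copies of $F_M$ alone. Then
$H^0(E_M)$ is the algebra on all our square--zero variables modulo the
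$\ell_\gamma$. It maps to $S$, since a partial sum along a row or a column has
square zero in $S$. By Lemma \ref{chess},
$$\pi(E)\simeq K(f)\oplus E_+$$
with $E_+$ finite and minimal.

We determine the generators of $E_+$ of level $0$. The complex
$\pi(E)\otimes_{\L_{I_0}}\Q$ has no elements of negative level, and its
differential raises the level by one. So its homology in level $0$ is the space of
cycles in $\bigotimes_\gamma\langle1,\xi_\gamma,v_\gamma\rangle$. This space splits
according to the set $\Sigma\subset\Gamma$ of factors equal to $v_\gamma$.

For fixed $\Sigma$ we have the exterior algebra on the $\xi_\gamma$ with
$\gamma\notin\Sigma$, and the differential sends $\xi_\gamma$ to the internal part
of $\ell_\gamma$. The cycles form the exterior algebra on the kernel of this
linear map. By $(*)$, the kernel is a line if $\Sigma$ is empty, and zero
otherwise. So the empty set contributes two generators, which are those of $K(f)$.
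Every other $\Sigma$ contributes one generator, with $h=2|\Sigma|>0$.

Thus each generator of $E_+$ either has level at least $1$, or has level $0$ and
$h>0$. For $\alpha$ slightly greater than $1$, all of them satisfy
$\nu=(h+d)+(\alpha-1)h>0$. Lemma \ref{idem} applies.
\end{proof}

\subsection{Polynomial relations}
\begin{lem}\label{poly}
The class of all $K(f)$ with $f$ homogeneous of positive degree is blind.
\end{lem}

\begin{proof}
Let $\lambda$ be a linear form, and let $y=y_1+\dots+y_{k-1}$ be a sum of new
variables. On the algebra generated by the $y_i$, the operator $y$ has one Jordan
block of size $k$, and all its other blocks are smaller. Forget the $y_i$ in
$K(\lambda+y)$. By Gaussian elimination, a block of size $m$ contributes a shift
of $K(\lambda^m)$. Induction on $k$, with Lemmas \ref{linear} and \ref{formal},
shows that all $K(\lambda^k)$ can be added to our blind class. Since
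$(x_1+\dots+x_k)^k=k!\,x_1\cdots x_k$, this includes $K(f)$ for every monomial $f$.

Now let $f$ be arbitrary, with integer coefficients. Regard $x_{ji}$, $y_{jik}$ and
$u_{ik}$ as independent square--zero variables. Let $E$ be the tensor product of
the complexes $K(g)$, where $g$ runs over the monomials \eqref{rook}, the linear
relations \eqref{sums} and the monomials $\prod_iu_{ik}$. Forget all variables but
the $x_{ji}$. Then $H^0(E)=S$, so Lemma \ref{chess} gives
$\pi(E)\simeq K(f)\oplus E_+$ with $E_+$ minimal. All generators of $E$ other than
$1$ have positive degree, and hence so do those of $E_+$. Apply Lemma \ref{idem}
with $\alpha=0$.
\end{proof}

\section{Recovering the module}

\subsection{Matrices}
We keep the assumption \eqref{hyp}.

\begin{lem}\label{matrix}
For every homogeneous matrix $A$ over $\L_I$ we have $\delta(K(A))=0$.
\end{lem}

\begin{proof}
We may assume that the degrees $d_a$ of the generators of the target are
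integers. For large $N$, let $Y_a$ be a product of $N+d_a$ new variables, with
disjoint sets of variables for different $a$. For a set $\Sigma$ of rows put
$$f^\Sigma_b=\sum_{a\in\Sigma}A_{ab}Y_a .$$
Let $\mathcal K^\Sigma$ be the Koszul complex of these elements over
$\L_I[Y_a:a\in\Sigma]/(Y_a^2)$, regarded as a complex over $\L_I$.

The algebra generated by the factors of $Y_a$ is the sum of $\Q[Y_a]/(Y_a^2)$ and
a module on which $Y_a$ acts by zero. So forgetting the new variables in
$\bigotimes_bK(f^\Sigma_b)$ gives one copy of $\mathcal K^\Sigma$, together with
shifts of $\mathcal K^{\Sigma'}$ for proper subsets $\Sigma'\subset\Sigma$.
By Lemma \ref{poly} and induction, $\delta(\mathcal K^\Sigma)=0$ for every
$\Sigma$.

Let $\Sigma$ be the set of all rows. Give weight one to each $Y_a$ and to each
Koszul generator. The differential preserves weight, so
$$\mathcal K^\Sigma=\bigoplus_wq^{wN}\mathcal K_w .$$
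This is a finite sum of finite complexes $\mathcal K_w$ that do not depend on $N$,
and $\mathcal K_1=K(A)$. The identity $\sum_wq^{wN}\delta(\mathcal K_w)=0$ holds
for all large $N$. Hence each Laurent polynomial $\delta(\mathcal K_w)$ is zero.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
The complexes $G=C(D)$ and $G'=C(D')$ satisfy \eqref{hyp}. In particular
$P(G)=P(G')$. Write $H^h=H^h(G)$, and let $A$ be a homogeneous matrix. There is an
exact sequence of graded vector spaces
$$0\to\operatorname{coker}(A\otimes H^h)\to H^h(K(A)\otimes G)
\to\ker(A\otimes H^{h+1})\to0 .$$
The difference between the graded dimensions of the kernel and the cokernel of
$A\otimes H^h$ is determined by $P(G)$. By descending induction on $h$, both
dimensions are determined by $P(G)$ and $P(K(A)\otimes G)$. By Lemma \ref{matrix},
they agree for $G$ and $G'$.

Every finite graded module $V$ is the cokernel of some $A$. Hence
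$V\otimes_{\L_I}H^h(G)$ and $V\otimes_{\L_I}H^h(G')$ have the same graded
dimension. Passing to linear duals, we obtain
$$\dim\operatorname{Hom}(V,H^h(G)^*)=\dim\operatorname{Hom}(V,H^h(G')^*)$$
for all $V$, where the homomorphisms preserve degree.

We now use a theorem of Auslander, in the form due to Bongartz \cite{Bo}. In an
abelian $\Q$--linear category with finite--dimensional morphism spaces, two
objects $H,H'$ are isomorphic if
$\dim\operatorname{Hom}(V,H)=\dim\operatorname{Hom}(V,H')$ for all $V$. It gives
$H^h(G)^*\cong H^h(G')^*$, and so $H^h(G)\cong H^h(G')$ for every $h$. \qed

\subsection{Proof of Theorem \ref{local}}
Put $D=T\cup U$ and $D'=T'\cup U$. The marked points lie on $U$, and the
complement of the disc is connected. So for any band datum, the diagram $J$ and
all the bands can be placed outside the disc. Then $D_N=T\cup U_N$ and
$D'_N=T'\cup U_N$ for one and the same tangle $U_N$. By hypothesis their
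Poincar\'e polynomials agree. By Lemma \ref{limit}, $D$ and $D'$ have the same
stable band series, and Theorem \ref{main} applies. \qed

\end{document}
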